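\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\def\IN{\mathbb N}
\def\IR{\mathbb R}
\def\IC{\mathbb C}
\def\ma{\mathcal}
\def\Od{\mathcal{O}^{\mathrm{def}}}
\def\ord{\mathrm{ord}}
\newcommand{\head}[1]{\par\vspace{0.5cm}\noindent{\bf #1}\par\nopagebreak\vspace{0.1cm}\noindent\ignorespaces}
\newcommand{\pf}{\par\vspace{0.15cm}\noindent{\bf Proof:}\par\nopagebreak\vspace{0.1cm}\noindent\ignorespaces}
\newcommand{\step}[1]{\par\vspace{0.2cm}\noindent{\bf #1}}
\newcommand{\eop}{\hfill$\Box$\par}
\begin{document}

\begin{center}
{\bf\Large A short proof of the piecewise Weierstrass theorems\\[0.2cm] in o-minimal structures}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}\noindent
{\footnotesize {\bf Abstract.}
We give a short proof of Kaiser's piecewise Weierstrass preparation and division theorems for holomorphic functions definable in an o-minimal expansion of the real field. It rests on cell decomposition and Cauchy's integral formula. One covering serves for preparation and for the division of all functions, and the coordinate transformations come from an explicit list. We deduce the definable Nullstellensatz for principal ideals with an explicit exponent.}

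\section*{Introduction}

The Weierstrass theorems describe a holomorphic function near a point. Kaiser [6, Theorems 3.3--3.6] has shown that for a function definable in an o-minimal structure on the reals finitely many such descriptions suffice: its domain is a finite union of definable open sets on each of which, in suitable linear coordinates, preparation and division hold with definable data.

The proof in [6] bounds the order of vanishing by means of Tougeron's theory of topologically noetherian algebras. It then applies the compactness theorem to the local Weierstrass theorems of Peterzil and Starchenko over arbitrary real closed fields [9], and glues the resulting families of germs along retractions obtained from triangulation. A second route is taken by Bakker, Brunebarbe and Tsimerman [1, Section 2.4]. It uses irreducible components of definable analytic sets and the definable Noether normalization theorem [10, Theorem 2.14].

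The work closest to ours is that of Fu [4], who proves a division theorem near a type. She surrounds a graph of zeros by discs containing a constant number of zeros, and then follows [9]. The idea of using such a union of discs is therefore already in [4]. Its base is constructed there as a tubular neighbourhood of a $C^k$-cell, and several auxiliary functions are needed to make this neighbourhood thin enough.

Our observation is that no such construction is necessary. Instead of prescribing the number of zeros in a disc, we ask that there be no zero on its boundary circle. This is an open condition. So we may extend centre and radius from a cell in any continuous definable way, for instance by ignoring some coordinates, and keep the base points where the condition holds (Lemma 3.1). On the resulting tube the Weierstrass data are determined disc by disc. This makes them definable, and the classical contour integrals show that they are holomorphic (Proposition 2.4). We need no elementary extensions or types, no triangulation or tubular neighbourhoods, no theory of analytic sets and no gluing of germs.

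The other ingredients are known, and we include their proofs. The integrals come from the textbook proof of the local theorems (see Griffiths and Harris [5, Chapter 0, Section 1]). So does the boundary condition, which also underlies the Weierstrass cells of Binyamini and Novikov [2]. Definability is deduced from interpolation in [1, Section 2.4] and from continuous extension in [6, Lemma 4.2]. Bounding a multiplicity by counting nearby preimages is a standard argument.

Like [6], we work over the reals. The extension to arbitrary real closed fields, announced there in a footnote, is not treated here.

\vspace{0.3cm}\noindent
{\footnotesize{\it Mathematics Subject Classification:} 03C64, 32B05, 32B20\\
{\it Keywords and phrases:} O-minimality, Weierstrass theorems, cell decomposition, Nullstellensatz}

\section*{Notations}

The word ``definable'' refers to a fixed o-minimal expansion of the real field, with parameters allowed and with $\IC^n$ regarded as $\IR^{2n}$. Domains are nonempty, open and connected. For a definable open set $V$, the definable holomorphic functions on $V$ form the ring $\Od(V)$. Its {\bf units} are the elements without zeros.

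Points of $\IC^n$ are written $(x,t)$ with $x\in\IC^{n-1}$ and $t\in\IC$. For $X\subset\IC^n$ we put $X_x:=\{t\colon (x,t)\in X\}$ and $X^\dagger:=\{x\colon X_x\neq\emptyset\}$. For a function $f$ we put $f_x:=f(x,\cdot)$, and $\ma{Z}(f)$ is its zero set.

The order of vanishing of a holomorphic function $f$ at $a$ is $\ord_a(f)$. We call $f$ {\bf regular} (of order $k\in\IN_0$) at $(x_0,t_0)$ if $f_{x_0}$ has finite order (equal to $k$) at $t_0$. A monic polynomial $h$ of degree $k$ in $t$ with holomorphic coefficients is a {\bf Weierstrass polynomial} at $(x_0,t_0)$ if $h_{x_0}=(t-t_0)^k$. The zero polynomial has degree $-\infty$. For $v\in\IC^{n-1}$ we have the linear coordinate transformation
$$c_v(x,t):=(x+tv,t).$$

Throughout, $\Omega\subset\IC^n$ is a definable domain, $f\in\Od(\Omega)$ is not identically zero, and $\Omega_0:=\Omega\setminus\ma{Z}(f)$.

\section{Preparations}

The proof uses only the following from o-minimality (see Van den Dries [3, Chapter 3]).

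\head{1.1 Fact}
\begin{itemize}
\item[(1)] If $\delta:A\to\IR$ is definable, then $A$ has a finite partition into cells on each of which $\delta$ is continuous.
\item[(2)] A cell in $\IR^m$ is connected, and some coordinate projection $\IR^m\to\IR^d$ maps it homeomorphically onto an open set.
\item[(3)] A definable set has finitely many connected components, and these are definable. In a definable family their number, and hence the number of isolated points, is bounded.
\end{itemize}

\head{1.2 Proposition}
\begin{itemize}
\item[(1)] Let $a\in\Omega$ and $k:=\ord_a(f)$. For some $v\in\{0,\ldots,k\}^{n-1}$ the function $f\circ c_v$ is regular of order $k$ at $c_v^{-1}(a)$.
\item[(2)] The number $K:=\sup\{\ord_a(f)\colon a\in\Omega\}$ is finite.
\end{itemize}
\pf
(1) By the identity theorem $k$ is finite. Let $P\neq 0$ be the homogeneous part of degree $k$ of the Taylor series of $f$ at $a$. Then
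$$f\big(a+t(v,1)\big)=P(v,1)\,t^k+O(t^{k+1}).$$
The polynomial $P(\cdot,1)$ is nonzero and has degree at most $k$ in each variable. So $P(v,1)\neq 0$ for some $v\in\{0,\ldots,k\}^{n-1}$.

(2) Let $a,k,v$ be as in (1) with $k\geq 1$. A function of one variable with a zero of order $k$ takes every small value $w\neq 0$ at exactly $k$ nearby points. For such $w$ the set
$$\big\{t\in\IC\colon a+t(v,1)\in\Omega\mbox{ and }f\big(a+t(v,1)\big)=w\big\}$$
thus has at least $k$ isolated points. These sets belong to one definable family with parameters $a,v,w$, so Fact 1.1(3) bounds $k$.
\eop

\vspace{0.3cm}\noindent
We keep the notation $K$ for the rest of the paper.

\section{Classical Weierstrass theorems on definable tubes}

\head{2.1 Definition}
A nonempty definable open set $V\subset\Omega$ is a {\bf Weierstrass set} for $f$ of degree $k\in\IN_0$ if the following hold:
\begin{itemize}
\item[(P)] There are a monic $h\in\Od(V^\dagger)[t]$ of degree $k$ and a unit $u\in\Od(V)$ such that $f=hu$ on $V$ and, for every $x\in V^\dagger$, all roots of $h_x$ lie in $V_x$.
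\item[(D)] For every $g\in\Od(V)$ there are unique $q\in\Od(V)$ and $r\in\Od(V^\dagger)[t]$ with $\deg(r)<k$ such that $g=qf+r$ on $V$.
\end{itemize}

\head{2.2 Remark}
\begin{itemize}
\item[(1)] $\Omega_0$ is a Weierstrass set of degree $0$, with $h=1$, $u=f$, $q=g/f$ and $r=0$.
\item[(2)] In (P), $h$ is a Weierstrass polynomial at every $(x_0,t_0)\in V$ where $f$ is regular of order $k$, since $t_0$ is then a $k$-fold root of $h_{x_0}$.
\end{itemize}

\head{2.3 Definition}
Let $U\subset\IC^{n-1}$ be a definable domain, and let $\zeta:U\to\IC$ and $\rho:U\to\IR_{>0}$ be continuous and definable. The definable open set
$$V:=\big\{(x,t)\in U\times\IC\colon |t-\zeta(x)|<\rho(x)\big\}$$
is a {\bf tube} for $f$ if every $x\in U$ satisfies the following condition:
\begin{equation*}
\big(x,\zeta(x)+s\rho(x)\big)\mbox{ lies in }\Omega\mbox{ for }|s|\leq 1\mbox{ and in }\Omega_0\mbox{ for }|s|=1.\tag{$*$}
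\end{equation*}
In other words, the closed disc $\overline{V_x}$ lies in $\Omega_x$, and $f_x$ has no zero on its boundary.

\head{2.4 Proposition}
Let $V$ be a tube for $f$. The number $k$ of zeros of $f_x$ in $V_x$, counted with multiplicity, does not depend on $x\in U=V^\dagger$, and $V$ is a Weierstrass set of degree $k$.
\pf
Let $g\in\Od(V)$ and $x\in U$. By $(*)$, $f_x$ has finitely many zeros in $V_x$. Let $h_x$ be the monic polynomial with exactly these zeros and multiplicities. Then $u_x:=f_x/h_x$ is holomorphic and without zeros on $V_x$. By Hermite interpolation there is a unique polynomial $r_x$ with $\deg(r_x)<\deg(h_x)$ such that $Q_x:=(g_x-r_x)/h_x$ is holomorphic on $V_x$. Letting $x$ vary and putting $q:=Q/u$, we get
$$f=hu\quad\mbox{and}\quad g=qf+r\quad\mbox{on }V.$$
The uniqueness of $r_x$ gives the uniqueness in (D). Two claims remain.

\step{Claim 1:} $\deg(h_x)$ is constant, and $u$, $q$ and the coefficients of $h$ and $r$ are holomorphic.

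\step{Proof of Claim 1:}
Fix $(x_0,t_0)\in V$. Choose an open disc $D\ni t_0$, slightly smaller than $V_{x_0}$, such that for $x=x_0$
$$\overline{D}\subset V_x\quad\mbox{and}\quad f_x\mbox{ has no zero in }\overline{V_x}\setminus D.$$
Since $\zeta$ and $\rho$ are continuous, this stays true for $x$ in an open neighbourhood $N\subset U$ of $x_0$. (Zeros of $f_{x_i}$ in $\overline{V_{x_i}}\setminus D$ with $x_i\to x_0$ would accumulate at a zero of $f_{x_0}$ in $\overline{V_{x_0}}\setminus D$.) For $x\in N$ and $j\in\IN_0$, the sum of the $j$-th powers of the roots of $h_x$ is therefore
$$\frac{1}{2\pi i}\int_{\partial D}w^j\,\frac{f_x'(w)}{f_x(w)}\,dw,$$
which is holomorphic in $x$. The case $j=0$ shows that $\deg(h_x)$ is locally constant, hence equal to a constant $k$ on the domain $U$. By Newton's identities the coefficients of $h$ are holomorphic. Next, on $N\times D$ we have
$$Q(x,t)=\frac{1}{2\pi i}\int_{\partial D}\frac{g_x(w)}{h_x(w)}\,\frac{dw}{w-t},\qquad
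r(x,t)=\frac{1}{2\pi i}\int_{\partial D}\frac{g_x(w)}{h_x(w)}\,\frac{h_x(w)-h_x(t)}{w-t}\,dw.$$
Indeed, the two integrals satisfy $g=Qh+r$ by Cauchy's formula, and the second is a polynomial in $t$ of degree less than $k$. As $D$ contains all roots of $h_x$, these properties determine $r_x$ and $Q_x|_D$. The formulas show that $Q$ and the coefficients of $r$ are holomorphic. In the special case $g=f$ we have $Q=u$. So $u$ is holomorphic, and hence so is $q=Q/u$ for every $g$.
\hfill$\Box_{\mathrm{Claim\,1}}$

\step{Claim 2:} $u$, $q$ and the coefficients of $h$ and $r$ are definable.

\step{Proof of Claim 2:}
By Riemann's theorem on removable singularities, $h_x$ is the only monic polynomial $P$ of degree $k$ such that $P/f_x$ has a finite limit at every point of $V_x$. Likewise, $r_x$ is the only polynomial $P$ of degree less than $k$ such that $(g_x-P)/f_x$ has a finite limit at every point of $V_x$. These are first-order conditions on $x$ and the coefficients of $P$, so the coefficients of $h$ and $r$ are definable. The graphs of $u$ and $q$ are the closures in $V\times\IC$ of the graphs of $f/h$ and $(g-r)/f$ over the dense subset $V\cap\Omega_0$ of $V$. So they are definable as well.
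\eop

\section{Piecewise definable Weierstrass theorems}

\head{3.1 Lemma}
Let $A\subset\ma{Z}(f)$ be a definable set at all points of which $f$ is regular. There are finitely many tubes for $f$ such that every $(x,t)\in A$ lies in one of them, say $V$, with $t$ the only zero of $f_x$ in $V_x$.
\pf
Let $F:=\IC^n\setminus\Omega_0$. For $(x,t)\in A$, regularity says that $t$ is an isolated point of $F_x$. So every $A_x$ is finite, and
$$\delta(x,t):=\tfrac12\min\big\{1,\mathrm{dist}\big(t,F_x\setminus\{t\}\big)\big\}$$
is a positive definable function on $A$ (where $\mathrm{dist}(t,\emptyset)=\infty$). The closed disc of radius $\delta(x,t)$ about $t$ lies in $\Omega_x$ and contains no zero of $f_x$ other than $t$.

Partition $A$ into finitely many cells on which $\delta$ is continuous. We construct one tube for each cell $C$. Having finite fibres, $C$ is the graph of a continuous definable function $\zeta:B\to\IC$ on a cell $B\subset\IR^{2n-2}$. Put $\rho(x):=\delta(x,\zeta(x))$. Then $(*)$ holds for all $x\in B$.

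Let $p$ be a coordinate projection for $B$ as in Fact 1.1(2). Composition with $(p|_B)^{-1}\circ p$ extends $\zeta$ and $\rho$ continuously and definably to the open set $p^{-1}(p(B))$. The points of this set that satisfy $(*)$ form a definable set containing $B$. It is open, because $\Omega$ and $\Omega_0$ are open and the closed unit disc and the unit circle are compact. Let $U$ be its connected component containing $B$. Then $U,\zeta,\rho$ define a tube, whose fibre over $x$, for $(x,t)\in C$, is the disc of radius $\delta(x,t)$ about $t$.
\eop

\head{3.2 Theorem}
Let $A\subset\Omega$ be a definable set at all points of which $f$ is regular. There are finitely many Weierstrass sets for $f$ such that every $a\in A$ lies in one whose degree is the order of regularity of $f$ at $a$.
\pf
Take $\Omega_0$ together with the tubes that Lemma 3.1 provides for $A\cap\ma{Z}(f)$, and apply Remark 2.2(1) and Proposition 2.4.
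\eop

\vspace{0.3cm}\noindent
If $f$ is regular of the same order $k$ at all points of $A$, only the sets of degree $k$ are needed. Together with Remark 2.2(2) this gives [6, Theorems 3.3 and 3.4]. The next result contains [6, Theorems 3.5 and 3.6].

\head{3.3 Theorem {\rm (Piecewise definable Weierstrass preparation and division)}}
There is a finite covering $\ma{W}$ of $\Omega$ by definable open subsets, and for each $W\in\ma{W}$ there are an integer $k_W\in\{0,\ldots,K\}$ and a transformation $c_W\in\big\{c_v\colon v\in\{0,\ldots,K\}^{n-1}\big\}$, such that the following hold, where $V:=c_W^{-1}(W)$:
\begin{itemize}
\item[(1)] We have $f\circ c_W=h_Wu_W$ on $V$, with $h_W\in\Od(V^\dagger)[t]$ monic of degree $k_W$ and $u_W\in\Od(V)$ a unit.
\item[(2)] For every $g\in\Od(W)$ there are unique $q\in\Od(V)$ and $r\in\Od(V^\dagger)[t]$ with $\deg(r)<k_W$ such that $g\circ c_W=q\,(f\circ c_W)+r$ on $V$.
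\item[(3)] Every $a\in\Omega$ lies in some $W\in\ma{W}$ for which $h_W$ is a Weierstrass polynomial of degree $\ord_a(f)$ at $c_W^{-1}(a)$.
\end{itemize}
More precisely, each $V$ is a Weierstrass set for $f\circ c_W$ of degree $k_W$.
\pf
For $v\in\{0,\ldots,K\}^{n-1}$ let $A_v$ be the set of all $b\in c_v^{-1}(\Omega)$ at which $f\circ c_v$ is regular of order $\ord_{c_v(b)}(f)$. This condition involves only derivatives of order at most $K$, so $A_v$ is definable. By Proposition 1.2 the sets $c_v(A_v)$ cover $\Omega$. Apply Theorem 3.2 to $f\circ c_v$ and $A_v$, and discard the Weierstrass sets of degree greater than $K$, which no point of $A_v$ needs. Let $\ma{W}$ consist of the sets $W=c_v(V)$, for all $v$ and all remaining $V$, with $c_W:=c_v$. Then (1) and (2) are (P) and (D), and (3) follows from Theorem 3.2 and Remark 2.2(2).
\eop

\vspace{0.3cm}\noindent
This completes the proof of the piecewise theorems. We add two complements that rely on further published results.

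\head{3.4 Remark}
\begin{itemize}
\item[(1)] A single linear transformation suffices for (1) and (2) of Theorem 3.3, if one drops (3), the bound on $k_W$ and the explicit list. The good directions lemma [3, Chapter 7, Theorem (4.2)] provides, for a definable subset of $\IR^m$ with empty interior, a vector $b\neq 0$ such that every real line parallel to $b$ meets the set in finitely many points. Apply it to $\ma{Z}(f)\subset\IR^{2n}$ and choose $c\in\mathrm{GL}(n,\IC)$ with last column $b$. Then $f\circ c$ is regular everywhere, and Theorem 3.2 applies with $A=c^{-1}(\Omega)$.
\item[(2)] The real analytic versions in [6, Remark 3.7] follow too. In $\IR_{\mathrm{an}}$ and in the semialgebraic structure, every definable real analytic function on an open set has a definable holomorphic extension (see [7] and [8, Section 5.2]). Given two such functions $f\neq 0$ and $g$ on a definable domain $X\subset\IR^n$, extend both to a definable domain $\Omega$ with $\Omega\cap\IR^n=X$. Run the proof of Theorem 3.3 with $A_v\cap\IR^n$ in place of $A_v$. The transformations $c_v$ are real, and so are the functions $\zeta$ constructed in Lemma 3.1. For real $x$ the discs $V_x$ are thus symmetric about the real axis, and $(f\circ c_v)_x$ and $(g\circ c_v)_x$ commute with complex conjugation on them. By uniqueness, $h_x$ and $r_x$ have real coefficients. So all data restrict to real valued functions on $V\cap\IR^n$.
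\end{itemize}

\section{Definable Nullstellensatz for principal ideals}

Division on Weierstrass sets yields the Nullstellensatz without factorization into irreducible elements.

\head{4.1 Theorem}
For $g\in\Od(\Omega)$ the following are equivalent:
\begin{itemize}
\item[(i)] $g$ vanishes on $\ma{Z}(f)$.
\item[(ii)] $f$ divides $g^K$ in $\Od(\Omega)$.
\end{itemize}
\pf
If $K=0$, then $f$ is a unit and both statements hold. Let $K\geq 1$. Clearly (ii) implies (i), so assume (i). Take $W$ from Theorem 3.3 and use the coordinates given by $c_W$, so that $W$ is a Weierstrass set of degree $k\leq K$. Write $g^K=qf+r$ on $W$ and let $x\in W^\dagger$. By (P), $f_x$ has $k$ zeros in $W_x$, counted with multiplicity. At each of them $g_x^K$ vanishes to order at least $K\geq k$. Hence $r_x=g_x^K-q_xf_x$ has at least $k$ zeros, counted with multiplicity, and so $r_x=0$.

Thus $g^K/f$ extends to a definable holomorphic function on each $W\in\ma{W}$. The extensions agree on overlaps because $\Omega_0$ is dense in $\Omega$. Since $\ma{W}$ is finite, together they form an element of $\Od(\Omega)$.
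\eop

\vspace{0.3cm}\noindent
On an arbitrary definable open set one takes the largest exponent arising on the finitely many components, with exponent $1$ on those where $f$ vanishes identically or nowhere. This gives [6, Theorem 4.3].

\vspace{0.8cm}
{\footnotesize
\centerline{\bf References}
\begin{itemize}
\item[(1)] B. Bakker, Y. Brunebarbe, J. Tsimerman: o-minimal GAGA and a conjecture of Griffiths. {\it Invent. Math.} {\bf 232} (2023), 163-228.
\item[(2)] G. Binyamini, D. Novikov: Complex cellular structures. {\it Ann. of Math. (2)} {\bf 190} (2019), 145-248.
\item[(3)] L. van den Dries: Tame Topology and O-minimal Structures. {\it London Math. Soc. Lecture Note Ser.} {\bf 248}, Cambridge University Press, 1998.
\item[(4)] Y. Fu: A model theoretic proof for o-minimal coherence theorem. arXiv 2310.17862.
\item[(5)] P. Griffiths, J. Harris: Principles of Algebraic Geometry. Wiley, 1978.
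\item[(6)] T. Kaiser: Piecewise Weierstrass preparation and division for o-minimal holomorphic functions. arXiv 1606.02591.
\item[(7)] T. Kaiser: Global complexification of real analytic globally subanalytic functions. {\it Israel J. Math.} {\bf 213} (2016), 139-174.
\item[(8)] T. Kaiser: $R$-analytic functions. {\it Arch. Math. Logic} {\bf 55} (2016), 605-623.
\item[(9)] Y. Peterzil, S. Starchenko: Expansions of algebraically closed fields II: Functions of several variables. {\it J. Math. Logic} {\bf 3} (2003), 1-35.
\item[(10)] Y. Peterzil, S. Starchenko: Complex analytic geometry in a nonstandard setting. In: Model Theory with Applications to Algebra and Analysis, Vol. 1, {\it London Math. Soc. Lecture Note Ser.} {\bf 349}, Cambridge University Press, 2008, 117-165.
\end{itemize}}

\end{document}
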